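\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm,natbib}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.3in]{geometry}

\newcommand{\df}[1]{\textit{#1}}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\w}{\omega}
\newcommand{\da}{\delta}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem*{brouwer}{Brouwer's theorem}
\newtheorem*{hall}{Hall's theorem}
\newtheorem*{munion}{Matroid union theorem}
\theoremstyle{remark}
\newtheorem{example}{Example}

\setcitestyle{authoryear,round}

\title{A Short Proof of Core Existence \\ in Categorical Economies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Echenique, Goel, and Lee showed that the weak core of a categorical exchange economy is nonempty when preferences are additively separable and dichotomous. The existing proofs apply Scarf's theorem or Scarf's lemma and then round a fractional allocation. We give a one-page proof that does neither. Each coalition is weighted by the largest gain that it can offer to all of its members. Brouwer's theorem provides a utility profile at which these weights are balanced, and Hall's marriage theorem turns that profile into a core allocation.
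\end{abstract}

\section{Introduction}

When agents trade indivisible goods without money, stable outcomes are the exception. They exist in the housing market of \citet{shapley1974}, where everyone owns one object and wants one object. They may fail to exist as soon as everyone wants both a house and a car. One of the few positive results for multi-good exchange is due to \citet*{egl2024}. Suppose that objects are sorted into categories, and that an agent cares only about the number of categories in which she holds an acceptable object. Then, whatever the endowments, some allocation is in the weak core.

The statement is elementary, but its proofs pass through the general theory of games without transfers and through the rounding of fractional allocations. The purpose of this paper is to obtain it directly from two textbook facts.

\subsection{Overview of results}

We prove the theorem of Echenique, Goel, and Lee in its full generality (Theorem~\ref{thm:main}). There are two steps.

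The first step finds a target utility for each agent (Proposition~\ref{prop:targets}). Given a profile of utilities, the \df{excess} of a coalition is the largest amount by which it can raise the utility of all its members at once. We use the excesses themselves as weights on coalitions, and choose the profile so that the weights of the coalitions containing any given agent add up to one. In particular, no excess is larger than one. Since utilities are integers, this bound is exactly what is needed to rule out blocking.

The second step shows that all targets can be met at the same time. This is a bipartite matching problem. Hall's condition holds within each coalition of positive weight, and a weighted sum gives it for the whole economy.

The results of Brouwer and Hall are the only ones we use. Appendix~\ref{sec:matroid}, which is not needed for the main theorem, extends the argument to matroid rank utilities.

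\subsection{Related Literature}

Categorical economies were proposed by \citet{moulin1995}, and \citet*{konishi2001} showed that their core can be empty. We know of two proofs that dichotomous preferences restore existence. \citet{egl2024} combine the theorem of \citet{scarf1967} on balanced games with the Birkhoff--von Neumann theorem to obtain a core allocation in lotteries. They then round it with an algorithm that alternates between four preprocessing rules and perturbations along cycles. \citet{csaji2026} treat the larger class of binary assignment valuations. They embed the economy in an auxiliary kidney exchange problem and apply their theorem on pairwise exchange, which rests on Scarf's lemma and a rounding argument. The proof below needs no result of Scarf's, no lotteries, no rounding algorithm, and no kidney exchange problem.

We borrow from both papers. The use of integer targets, and of the fact that a strict improvement is worth at least one unit, comes from Echenique, Goel, and Lee. Our ``slots'' play the role of the positions in Cs\'aji and Nguyen. Averaging over a balanced family of coalitions goes back to \citet{shapley1974}, and padding a matching problem with dummy items is a standard device.

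The statement of Proposition~\ref{prop:targets} is not new. It is a form of the nonemptiness of the fractional core, which is normally deduced from Scarf's lemma \citep{biro2010}. Our contribution is its short direct proof. Existing derivations of Scarf's theorem from Brouwer's, such as \citet{krasa1994}, \citet{zhou1994}, and \citet{herings1997}, first establish a covering theorem; see also \citet{bludov2026}. Two ingredients of our route have precedents. Excess functions for games without transfers were studied by \citet{kalai1975}. In two-sided matching, \citet*{galichon2019} write the mass of each type of couple as a function of its distance to the bargaining frontier, and solve for the utilities at which the masses add up correctly. We apply the same idea to coalitions.

\section{Model}

There is a finite set $A$ of \df{agents} and a finite set $O$ of \df{objects}. Agent $i$ has an \df{endowment} $\w_i\subseteq O$ and a utility function $v_i$ on the subsets of $O$. The endowments partition $O$.

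A \df{coalition} is a nonempty set $S\subseteq A$. An \df{$S$-allocation} is a family $(Y_i)_{i\in S}$ of pairwise disjoint subsets of $\bigcup_{i\in S}\w_i$, and an \df{allocation} is an $A$-allocation. A coalition $S$ \df{strongly blocks} an allocation $X$ if some $S$-allocation $Y$ has $v_i(Y_i)>v_i(X_i)$ for all $i\in S$. The \df{weak core} consists of the allocations that no coalition strongly blocks.

In a \df{categorical} economy, $O$ is partitioned into categories $O^1,\dots,O^K$, which need bear no relation to the endowments. Preferences are \df{additively separable and dichotomous} if each agent $i$ has a set $G_i\subseteq O$ of acceptable objects, and
\[
v_i(X_i)=\abs{\{k : X_i\cap G_i\cap O^k\neq\emptyset\}}.
\]
Thus utilities take values in $\{0,1,\dots,K\}$.\footnote{One may also forbid bundles with two objects from the same category. This only removes potential blocks, and the allocation that we find contains no such bundle.}

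Finally, say that a coalition $S$ \df{attains} a vector $t=(t_i)_{i\in A}$ if some $S$-allocation $Y$ has $v_i(Y_i)\geq t_i$ for all $i\in S$. We write $t+1$ for the vector $(t_i+1)_{i\in A}$.

\section{Core in a categorical economy}

\subsection{Two classical theorems}

We use the following results, due to \citet{brouwer1911} and \citet{hall1935}.

\begin{brouwer}
A continuous map from a cube $[a,b]^n$ to itself has a fixed point.
\end{brouwer}

\begin{hall}
Consider finitely many slots, each of which accepts some subset of a finite set of items. Suppose that, for every set $Q$ of slots, at least $\abs{Q}$ items are accepted by some slot in $Q$. Then all slots can be filled with distinct items that they accept.
\end{hall}

\subsection{Target utilities}

The first step uses nothing about preferences except that utilities are integers.

\begin{proposition}\label{prop:targets}
Suppose that every $v_i$ takes values in $\{0,\dots,K\}$. There are targets $t\in\{0,\dots,K\}^A$ and weights $\da_S\geq 0$, one for each coalition, such that
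\begin{enumerate}
\item[(a)] $\sum_{S\ni i}\da_S=1$ for every agent $i$;
\item[(b)] every coalition $S$ with $\da_S>0$ attains $t$;
\item[(c)] no coalition attains $t+1$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $u\in[-1,K]^A$, define
\[
\da_S(u)=\max\Big\{0,\ \max_{Y}\,\min_{i\in S}\big(v_i(Y_i)-u_i\big)\Big\}
\qquad\text{and}\qquad
L_i(u)=\sum_{S\ni i}\da_S(u),
\]
where $Y$ ranges over the finitely many $S$-allocations. These functions are continuous. If $u_i=K$, then $L_i(u)=0$. If $u_i=-1$, then $L_i(u)\geq\da_{\{i\}}(u)\geq 1$.

Let $f_i(u)$ be the point of $[-1,K]$ nearest to $u_i+L_i(u)-1$. By Brouwer's theorem, $f=(f_i)_{i\in A}$ has a fixed point $u$. At this point, $L_i(u)>1$ would force $u_i=K$, and $L_i(u)<1$ would force $u_i=-1$. Both contradict the previous paragraph. So $L_i(u)=1$ for all $i$, which is (a) for the weights $\da_S=\da_S(u)$. It also follows that $u_i<K$.

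Let $t_i\in\{0,\dots,K\}$ be the least integer strictly greater than $u_i$. If $\da_S>0$, then some $S$-allocation gives each $i\in S$ an integer utility greater than $u_i$, hence at least $t_i$. This is (b). If a coalition $S$ attained $t+1$, it could give each $i\in S$ more than $u_i+1$. Then $\da_S>1$, contrary to (a). This is (c).
\end{proof}

\begin{example}
We illustrate with a three-agent economy from \citet{egl2024}. Let $K=1$, and let each agent own one object. Agents 1 and 3 accept only the object of agent 2, who accepts only theirs. At $u=(-\frac15,\frac35,-\frac15)$, the coalitions $\{1,2\}$ and $\{2,3\}$ have weight $\frac25$, the coalition $\{2\}$ has weight $0$, and the other four have weight $\frac15$. Thus (a) holds, and the targets are $t=(0,1,0)$. Indeed, every allocation that gives agent 2 an acceptable object is in the weak core.
\end{example}

\subsection{Dichotomous preferences}

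\begin{theorem}[\citealp{egl2024}]\label{thm:main}
In every categorical economy whose agents have additively separable and dichotomous preferences, the weak core is nonempty.
\end{theorem}

\begin{proof}
Take $t$ and $(\da_S)$ from Proposition~\ref{prop:targets}. It suffices to find an allocation $X$ with $v_i(X_i)\geq t_i$ for all $i$. A coalition that strongly blocked $X$ would then attain $t+1$, which (c) rules out.

Give each agent $i$ one \df{slot} $(i,k)$ for each category $k$, and $K-t_i$ \df{tokens} of her own. An \df{item} is an object or a token. Each item has exactly one owner: agent $i$ owns her tokens and the objects in $\w_i$. The slot $(i,k)$ accepts the objects in $G_i\cap O^k$ and the tokens of agent $i$.

We verify Hall's condition. Let $Q$ be a set of slots, and let $N$ be the set of items accepted by some slot in $Q$. Let $q_i$ be the number of $i$'s slots in $Q$, and $n_i$ the number of items in $N$ that $i$ owns.

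Suppose that $\da_S>0$. By (b), some $S$-allocation lets each $i\in S$ fill $t_i$ of her slots with objects from her bundle, and she can fill the rest with her tokens. So all the slots of members of $S$ can be filled with distinct items owned by members of $S$. The items placed in slots of $Q$ belong to $N$, and therefore $\sum_{i\in S}q_i\leq\sum_{i\in S}n_i$. Using (a) twice,
\[
\abs{Q}=\sum_{i\in A}q_i=\sum_S\da_S\sum_{i\in S}q_i
\ \leq\ \sum_S\da_S\sum_{i\in S}n_i=\sum_{i\in A}n_i=\abs{N}.
\]

By Hall's theorem, all slots can be filled with distinct items. Let $X_i$ be the set of objects placed in $i$'s slots. These sets are pairwise disjoint. At most $K-t_i$ of $i$'s $K$ slots hold tokens, so $v_i(X_i)\geq t_i$.
\end{proof}

\section{Conclusion}

Two features of a categorical economy with dichotomous preferences account for its nonempty core. Utilities are integers, so a profile at which no coalition has an excess above one yields targets that cannot be blocked. And the feasibility of integer targets is decided by counting inequalities, which are preserved under balanced averaging. The proof is not constructive, as it relies on a fixed point, and we make no claim about the complexity of finding a core allocation.

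\appendix

\section{Matroid rank utilities}\label{sec:matroid}

The same proof covers a wider class of preferences if Hall's theorem is replaced by its matroid counterpart \citep[see][Chapter 42]{schrijver2003}.

\begin{munion}
Let $(r_i)_{i\in A}$ be rank functions of matroids on $O$. The largest size of a union $\bigcup_i X_i$, with each $X_i$ independent in the $i$th matroid, is $\min_{R\subseteq O}\big(\abs{O\setminus R}+\sum_{i}r_i(R)\big)$.
\end{munion}

The utilities in Theorem~\ref{thm:main} are rank functions of partition matroids, and binary assignment valuations are rank functions of transversal matroids. So the next result includes both cases.

\begin{theorem}\label{thm:matroid}
If each $v_i$ is the rank function of a matroid on $O$, then the weak core is nonempty.
\end{theorem}

\begin{proof}
Apply Proposition~\ref{prop:targets} with $K=\abs{O}$. Let $r_i=\min\{v_i,t_i\}$, the rank function of the $i$th matroid truncated at $t_i$. Fix $R\subseteq O$. If $\da_S>0$, then (b) gives an $S$-allocation $Y$ with $t_i=r_i(Y_i)\leq r_i(R)+\abs{Y_i\setminus R}$ for all $i\in S$. Hence
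\[
\sum_{i\in S}t_i\leq\sum_{i\in S}\big(r_i(R)+\abs{\w_i\setminus R}\big).
\]
Multiplying by $\da_S$ and summing over $S$, we obtain from (a) that $\sum_i t_i\leq\sum_i r_i(R)+\abs{O\setminus R}$.

By the matroid union theorem, there are sets $X_i$, independent in the truncated matroids, whose union has at least $\sum_i t_i$ elements. Since $\abs{X_i}\leq t_i$, they are pairwise disjoint and $v_i(X_i)=\abs{X_i}=t_i$. By (c), no coalition strongly blocks $X$.
\end{proof}

\end{document}
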